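\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{ytableau}
\ytableausetup{aligntableaux = bottom}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{eg}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Blocks}{\mathrm{Blocks}}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\Mult}{\mathrm{Mult}}

\title{On the first order theory of plactic monoids\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that the plactic monoid over a totally ordered alphabet has decidable first order theory if and only if the alphabet is finite. The division is already visible in the existential theory, which is NP-complete over a nonempty finite alphabet and undecidable, with a single constant, over every infinite one. We also determine which recursive alphabets give a decidable Diophantine problem: they are those in which every interval is finite and the successor relation is decidable. In particular, the plactic monoid over $\Q$ has undecidable Diophantine problem. Finally, the plactic monoid of all tableaux is bi-interpretable with $(\N,+,\times)$. These results answer the two open questions of Turaev.
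\end{abstract}
\tableofcontents

\section{Introduction}

Schensted's insertion algorithm \cite{Schensted} defines a product on the Young tableaux with entries in a totally ordered set $L$. The resulting monoid $P(L)$ was given a presentation by Knuth \cite{Knuth}, and its theory was developed by Lascoux and Sch\"utzenberger \cite{LS}, who called it the plactic monoid. When $L$ has $n$ elements it is the plactic monoid $P_n$ of rank $n$.

Turaev \cite{Turaev} proved that every $P_n$ has decidable first order theory, and that for $n\geq2$ it is bi-interpretable with Presburger arithmetic. He reports that Brough and Cain independently found an interpretation of $P_n$ in Presburger arithmetic. Turaev also deduced that the Diophantine problem is decidable in $P(\N)$ and $P(\Z)$, and he closed with two questions. The first asks whether $P(\N)$ and $P(\Z)$ have decidable theory. The second asks whether $P(\Q)$, or more generally $P(L)$ for a recursive order $L$, has decidable Diophantine problem or decidable theory. We know of no later progress on either.

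In this paper we settle both problems for all alphabets. The theory of $P(L)$ is decidable exactly when $L$ is finite, and the same is true of the existential theory (Theorem \ref{thm:main}). In finite rank the existential theory is NP-complete, even when the rank is part of the input (Theorem \ref{thm:finite}). In infinite rank, one constant and one inequation suffice for undecidability. The inequation can be dropped as soon as two letters have infinitely many letters between them, and this leads to a classification of the recursive orders with decidable Diophantine problem (Theorem \ref{thm:dioph}). Thus $P(\Q)$ behaves worse than a free monoid, where the theory is undecidable \cite{Quine} but the Diophantine problem is decidable \cite{Makanin}. Lastly, $P(\N)$ is bi-interpretable with full arithmetic (Theorem \ref{thm:biint}), as finitely generated free monoids of rank at least two are known to be \cite{KL}.

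The undecidability results are reductions from Hilbert's tenth problem, with a product of two numbers represented by the area of a rectangular tableau. The main difficulty is that a solution of a system may use letters over which we have no control. We remove them by describing the elements that commute with a tableau whose columns have a letter in common. This extends results of Sagan and Wilson \cite{SW}, who found the centralisers of a letter and of the column $m(m-1)\dots1$. Further centralisers are found by Sagan and Zhao \cite{SZ}, who, like us, apply Greene's theorem to powers of a word. The idea of using factorisations of the central column to define other elements comes from \cite{Turaev}.

Section \ref{sec:finite} treats finite alphabets. Section \ref{sec:central} studies centralisers, and section \ref{sec:infinite} uses them to prove undecidability. Section \ref{sec:biint} contains the bi-interpretation and two questions that we leave open.

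\subsection*{Notation and conventions}
Throughout, $L$ is a totally ordered set, whose elements are called letters, and $[a,b]=\{t\in L: a\leq t\leq b\}$. The empty word is $\varepsilon$. We write $|x|$ for the length of $x$, $|x|_t$ for the number of occurrences of the letter $t$, and $|x|_S=\sum_{t\in S}|x|_t$. The function $t\mapsto|x|_t$ is the \emph{content} of $x$. We have $0\in\N$, but as in \cite{Turaev} the alphabet of $P(\N)$ is $\{1,2,\dots\}$.

\section{Background}
\subsection{The plactic monoid}

The monoid $P(L)$ is generated by $L$, subject to the Knuth relations
\[xzy=zxy\quad(x\leq y<z),\qquad yxz=yzx\quad(x<y\leq z).\]
We identify its elements with semistandard Young tableaux. Rows increase weakly from left to right and are numbered from the bottom, and columns increase strictly upwards. A tableau is the product of its rows from top to bottom, and also of its columns from left to right, where a column is read as a decreasing word. For $S\subseteq L$, the tableaux with entries in $S$ form the submonoid $P(S)$.

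We often identify a column with its set of letters, and write $z_S$ for the column on a finite set $S$. Let $\lambda_i(x)$ be the length of the $i$th row of $x$, so that $\lambda_1(x)$ is the number of columns, and let $G_j(x)=\lambda_1(x)+\dots+\lambda_j(x)$. Write $u<v$ if every letter of $u$ is smaller than every letter of $v$.

We use the following standard facts, for which see \cite{Fulton} or chapter 5 of \cite{Loth}.
\begin{enumerate}[(P1)]
\item (Greene's theorem \cite{Greene}.) In any word representing $x$, the largest total length of $j$ disjoint weakly increasing subsequences is $G_j(x)$. The largest total length of $j$ disjoint strictly decreasing subsequences is the number of entries in the first $j$ columns of $x$.
\item Erasing the letters outside an interval $I$ is a homomorphism $P(L)\to P(I)$, called \emph{restriction}. Restriction to the letters $\leq t$ simply deletes the larger entries from a tableau.
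\item Reversing words is a shape-preserving anti-isomorphism from $P(L)$ to the plactic monoid on the opposite order.
\item If $S$ is finite and $w\in P(S)$, then $z_Sw=wz_S$ is obtained by adding the column $z_S$ on the left of $w$. In particular $z_S$ can be cancelled in $P(S)$.
\item If $u<v$, then the $i$th row of $uv$ is the $i$th row of $u$ followed by that of $v$, and the $j$th column of $vu$ is the $j$th column of $v$ on top of that of $u$.
\end{enumerate}

We also need the following result, proved in section 3 of \cite{TuraevIdeals}. It is stated there in finite rank, which suffices because $u$ and $v$ involve finitely many letters.

\begin{lemma}\label{lem:content}
Elements $u,v\in P(L)$ have the same content if and only if $wu=wv$ for some $w\in P(L)$.
\end{lemma}

\subsection{Theories, equations, and arithmetic}

As in \cite{Turaev}, the theory of $P(L)$ is taken in the language of monoids with a constant for each letter, unless we say otherwise. The \emph{existential theory} consists of the true sentences $\exists X_1\dots\exists X_r\,\varphi$ with $\varphi$ quantifier free. The \emph{Diophantine problem} asks whether a given finite system of equations has a solution. Our undecidability results use at most two constants, so they make sense for any $L$. An order is \emph{recursive} if its domain is a decidable subset of $\N$ and its order relation is decidable.

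Interpretations are understood as in chapter 5 of \cite{Hodges}, so the interpreting map is a surjection from a definable set. Two structures are \emph{bi-interpretable} if each is interpreted in the other and both composite interpreting maps are definable.

Presburger arithmetic, the theory of $(\N,0,1,+,\leq)$, is decidable, and its existential fragment is in NP; see \cite{Haase}. Every computable relation is definable in $(\N,+,\times)$. We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} in the following form.

\begin{lemma}\label{lem:dprm}
For every recursively enumerable set $E$ of positive integers there are $q\geq1$ and $f,g\in\N[y_1,\dots,y_q]$ such that
\[E=\{\eta_1:\ \eta_1,\dots,\eta_q\text{ are positive integers with }f(\eta)=g(\eta)\}.\]
\end{lemma}

\section{The finite case}\label{sec:finite}

The interpretation of $P_n$ in \cite{Turaev} has $2^n-1$ coordinates, one for each column. To obtain complexity bounds we use the known piecewise linear form of Schensted's algorithm instead (see \cite{NY}).

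Encode $x\in P_n$ by the $n^2$ numbers $x_{i,t}$, where $x_{i,t}$ counts the letters $t$ in row $i$. An array of natural numbers encodes a tableau exactly when
\[x_{i+1,1}+\dots+x_{i+1,t}\leq x_{i,1}+\dots+x_{i,t-1}\qquad(1\leq i<n,\ 1\leq t\leq n).\]

\begin{lemma}\label{lem:presburger}
Multiplication in $P_n$ is defined on these arrays by an existential Presburger formula, which can be written down in time polynomial in $n$.
\end{lemma}
\begin{proof}
Inserting a row $v$ into a row $u$ produces a new row $u'$ and a row $v'$ of bumped letters. Let $U(t)$ and $U'(t)$ count the letters $\leq t$ in $u$ and $u'$. By (P1) and (P2), $U'(t)$ is the length of a longest weakly increasing subsequence of $uv$ with letters $\leq t$. Such a subsequence ends with all the $t$'s of $v$, and the rest of it either lies in $u$ or has only letters $<t$. Hence $U'(0)=0$ and
\[U'(t)=\max\big(U(t),U'(t-1)\big)+|v|_t,\qquad |v'|_t=|u|_t+|v|_t-|u'|_t.\]
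To multiply a tableau on the right by a row, we insert that row into the first row, insert the bumped row into the second, and continue for $n$ steps. A general right factor is a product of $n$ rows. So a product is described by $O(n^3)$ equations of the displayed kind, with the intermediate values quantified existentially.
\end{proof}

\begin{thrm}\label{thm:finite}
The theory of $P_n$ is decidable, uniformly in $n$. For each $n\geq1$ the existential theory of $P_n$ is NP-complete, and it remains so if $n$ is given in unary as part of the input. The Diophantine problems of $P(\N)$ and $P(\Z)$ are NP-complete when letters are written in unary.
\end{thrm}
\begin{proof}
The first statement is the theorem of \cite{Turaev}, and it also follows from Lemma \ref{lem:presburger}. Given an existential sentence, introduce an array for each of its subterms. Lemma \ref{lem:presburger} then translates it into an existential Presburger sentence in polynomial time.

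If a system over $P(L)$ has least constant $a$ and greatest constant $b$, then by (P2) it is solvable in $P(L)$ if and only if it is solvable in $P([a,b])$. This puts the two Diophantine problems in NP.

For hardness, note that $XYZ$ equals a letter $a$ precisely when one of $X,Y,Z$ is $a$ and the other two are empty. Systems of such equations express positive one-in-three satisfiability, which is NP-complete \cite{Schaefer}.
\end{proof}

\section{Centralisers and the quotient by the centre}\label{sec:central}

In this section $S$ is a finite nonempty subset of $L$, and $n=|S|$.

\subsection{Tableaux whose columns are comparable with $S$}

\begin{defn}
Let $H_S$ be the set of tableaux in which every column contains $S$. Let $Q_S$ be the set of tableaux in which every column either contains $S$ or is contained in $S$. Both sets include $\varepsilon$. The map $\pi_S:Q_S\to P(S)$ replaces each column $\gamma$ by $\gamma\cap S$.
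\end{defn}

A letter occurs at most once in a column. So $|x|_s\leq\lambda_1(x)$ always holds, and $x\in H_S$ if and only if equality holds for all $s\in S$.

\begin{eg}
For $S=\{1,3\}$, the tableau \ytableaushort{3,23,1113} lies in $Q_S$, and $\pi_S$ sends it to \ytableaushort{33,1113}.
\end{eg}

\begin{lemma}\label{lem:retraction}
The sets $H_S$ and $Q_S$ are submonoids, $\lambda_1$ is additive on $H_S$, and $\pi_S$ is a homomorphism that fixes $P(S)$ pointwise.
\end{lemma}
\begin{proof}
For $h,h'\in H_S$ and $s\in S$, (P1) gives
\[|hh'|_s\leq\lambda_1(hh')\leq\lambda_1(h)+\lambda_1(h')=|hh'|_s.\]
This proves the claims about $H_S$.

If $h\in H_S$ and $w\in P(S)$, then the last column of $h$ contains the first column of $w$. The columns of $h$ followed by those of $w$ therefore form a tableau, which is $hw$. Thus $hw\in Q_S$ and $\pi_S(hw)=z_S^{\lambda_1(h)}w$. Every element of $Q_S$ has this form, because its columns of height at least $n$ contain $S$ and come first.

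By (P4), a column containing $S$ commutes with $P(S)$. Hence $hw\cdot h'w'=hh'\cdot ww'$, and the remaining claims follow.
\end{proof}

Membership of $Q_S$ is detected by a single Greene invariant. Define
\[\delta(x)=G_n(x)-|x|_S=\sum_{\gamma}\big(\min(|\gamma|,n)-|\gamma\cap S|\big),\]
where $\gamma$ runs over the columns of $x$. Each summand is nonnegative, and vanishes exactly when $\gamma\subseteq S$ or $S\subseteq\gamma$. So $\delta(x)\geq0$, with equality if and only if $x\in Q_S$.

\begin{lemma}\label{lem:exchange}
If $h\in H_S$ and $x\in P(L)$, then $\delta(x)\leq\delta(hx)+\delta(xh)$.
\end{lemma}
\begin{proof}
We use a path exchange argument. Let $S=\{s_1<\dots<s_n\}$. For a column $\gamma$ of $x$ and $i\leq n$, let $\gamma_i$ be its entry in row $i$, with $\gamma_i=\infty$ if there is none. Put
\[\gamma_i^+=\max(\gamma_i,s_i),\qquad\gamma_i^-=\min(\gamma_i,s_i).\]
Both quantities increase weakly as $\gamma$ moves to the right. For fixed $\gamma$, their finite values increase strictly with $i$.

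Let $A_i^{+}$ be the subsequence of the column reading of $x$ that takes the letter $\gamma_i^{+}$ from each column $\gamma$ containing it, and define $A_i^-$ in the same way. Then $A_1^+,\dots,A_n^+$ are disjoint and weakly increasing, and so are $A_1^-,\dots,A_n^-$. The pair $\gamma_i^+,\gamma_i^-$ is a rearrangement of the pair $\gamma_i,s_i$, so
\[\sum_i|A_i^+|+\sum_i|A_i^-|=G_n(x)+|x|_S.\]

All letters of $A_i^+$ are at least $s_i$, so in $hx$ we may precede $A_i^+$ by all the occurrences of $s_i$ in $h$. By (P1), $G_n(hx)\geq|h|_S+\sum_i|A_i^+|$, that is, $\delta(hx)\geq\sum_i|A_i^+|-|x|_S$. Likewise $\delta(xh)\geq\sum_i|A_i^-|-|x|_S$. Adding the two inequalities gives the result.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $c\neq\varepsilon$, and suppose that $S$ is exactly the set of letters that lie in every column of $c$. Then for each $x\in P(L)$ we have $\delta(c^kxc^k)=0$ for all large $k$.
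\end{lemma}
\begin{proof}
Let $N=\lambda_1(c)$, so that $S$ is the set of letters occurring $N$ times in $c$. Let $\ell$ be the number of distinct letters in $c$, and take $k>|x|+n\ell$. Fix words for $c$ and $x$, and choose $n$ disjoint weakly increasing subsequences of $c^kxc^k$ of maximal total length. As $\delta\geq0$, this length is at least $2knN$.

Each subsequence takes at most $N$ letters from a copy of $c$, and the factor $x$ contributes at most $|x|$ letters in total. So at most $|x|$ copies of $c$ contribute fewer than $nN$ letters. Also, there are at most $\ell-1$ copies of $c$ inside which a given subsequence takes more than one value. Hence on each side of $x$ there is a copy of $c$ from which every subsequence takes $N$ equal letters.

Let these letters, for the $i$th subsequence, be $\sigma_i$ on the left and $\tau_i$ on the right. Then $\sigma_i\leq\tau_i$. By disjointness, $(\sigma_i)$ and $(\tau_i)$ are both enumerations of $S$, which forces $\sigma_i=\tau_i$ for all $i$. So the subsequences use only letters of $S$ inside $x$, and their total length is at most $2knN+|x|_S=|c^kxc^k|_S$.
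\end{proof}

\begin{prop}\label{prop:centraliser}
If $c$ and $S$ are as in Lemma \ref{lem:sandwich}, then every element commuting with $c$ lies in $Q_S$. The centraliser of the column $z_S$ is exactly $Q_S$.
\end{prop}
\begin{proof}
Suppose $xc=cx$, and let $h=c^{2k}\in H_S$ with $k$ large. Then $hx=xh=c^kxc^k$, so Lemmas \ref{lem:exchange} and \ref{lem:sandwich} give $\delta(x)=0$. For the converse when $c=z_S$, note that by (P4) each column of an element of $Q_S$ commutes with $z_S$.
\end{proof}

Taking $S=\{a\}$ recovers a theorem of \cite{SW}: a tableau commutes with the letter $a$ if and only if each of its columns contains $a$.

\subsection{Equations modulo the centre}

\begin{defn}
For $u,v\in P(S)$, write $u\approx v$ if $uz_S^i=vz_S^j$ for some $i,j\in\N$. This is a congruence, and we denote the quotient by $\overline P(S)$. A tableau in $P(S)$ is \emph{reduced} if none of its columns is $z_S$.
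\end{defn}

By (P4), each class contains exactly one reduced tableau, and
\begin{equation}\label{eq:cancel}
\text{if $u\approx v$ and $|u|_t=|v|_t$ for some $t\in S$, then $u=v$.}
\end{equation}
In particular, an equation whose sides are rearrangements of one another holds in $\overline P(S)$ if and only if it holds in $P(S)$.

We now show that equations in $P(L)$ can simulate equations in $\overline P(S)$ for an unspecified finite set $S$. Let $\Sigma$ be a system $U_j=V_j$, $1\leq j\leq m$, in the variables $X_1,\dots,X_r$ and one constant $a$. Take new variables $C_j,D_j$, and abbreviate $C_1D_1\dots C_mD_m$ to $C$. Define $\widehat\Sigma$ to be the system
\[U_jC_j=V_jD_j,\qquad aC_j=C_ja,\qquad aD_j=D_ja,\qquad X_iC=CX_i,\]
for all $j\leq m$ and $i\leq r$.

\begin{prop}\label{prop:transfer}
\leavevmode
\begin{enumerate}[(i)]
\item If $a\in S$ and $x_1,\dots,x_r\in P(S)$ represent a solution of $\Sigma$ in $\overline P(S)$, then they extend to a solution of $\widehat\Sigma$ in $P(L)$.
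\item If $x_1,\dots,x_r\in P(L)$ extend to a solution of $\widehat\Sigma$, then there is a finite set $S\ni a$ such that all $x_i$ lie in $Q_S$ and $\pi_S(x_1),\dots,\pi_S(x_r)$ represent a solution of $\Sigma$ in $\overline P(S)$. If $x_i$ is a letter or a power of $a$, then $\pi_S(x_i)=x_i$. Moreover, $\pi_S(x_i)$ commutes with $a$ if and only if $x_i$ does.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), take $C_j$ and $D_j$ to be suitable powers of $z_S$.

For (ii), let $c_j,d_j,c$ be the values of $C_j,D_j,C$. If $c=\varepsilon$, then the $x_i$ solve $\Sigma$ itself, and any finite set $S$ containing $a$ and the letters of the $x_i$ will do.

Otherwise, let $S$ be the set of letters lying in every column of $c$. The elements $c_j$ and $d_j$ commute with $a$, so they and their product $c$ lie in $H_{\{a\}}$. Thus $a\in S$, and by Lemma \ref{lem:retraction} each $s\in S$ satisfies
\[\sum_j\big(|c_j|_s+|d_j|_s\big)=|c|_s=\lambda_1(c)=\sum_j\big(\lambda_1(c_j)+\lambda_1(d_j)\big).\]
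Comparing terms shows that $c_j,d_j\in H_S$, so $\pi_S$ sends them to powers of $z_S$. By Proposition \ref{prop:centraliser} every $x_i$ lies in $Q_S$. Applying $\pi_S$ to the equations $U_jC_j=V_jD_j$ now gives a solution of $\Sigma$ in $\overline P(S)$.

Finally, a letter lying in $Q_S$ belongs to $S$, and a column $\gamma$ contains $a$ if and only if $\gamma\cap S$ does. This gives the last two assertions.
\end{proof}

\section{The infinite case}\label{sec:infinite}

\subsection{Multiplication -- the idea}

By Proposition \ref{prop:transfer} we may work in $\overline P(S)$, where $S$ is finite but can be as large as we please. We will write equations that cut $S$ into consecutive blocks, whose sizes play the role of the unknowns of a polynomial. The $k$th power of a column of height $h$ has $hk$ entries. To recover the number $hk$, we rearrange these entries into a rectangle of some fixed height and measure its width. The measurement uses the following generalisation of the Knuth relations from letters to tableaux.

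\begin{lemma}\label{lem:shape}
Let $u,v,w$ be tableaux with $u<v$, $v<w$ and $u<w$.
\begin{enumerate}[(i)]
\item If $u$ has $r\geq1$ rows, then $uwv=wuv$ if and only if $\lambda_1(w)\leq\lambda_r(v)$.
\item If $w$ has $r\geq1$ rows, then $vuw=vwu$ if and only if $\lambda_1(u)\leq\lambda_r(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3) it is enough to prove (i). Suppose $\lambda_1(w)\leq\lambda_r(v)$, and let $v'$ be the part of $v$ above row $r$. By (P5), $v'$ is also the part of $uv$ above row $r$. In both $v$ and $uv$, the first $\lambda_1(w)$ columns have height at least $r$. So left multiplication by $w$ fixes the lowest $r$ rows of either tableau and replaces $v'$ by $wv'$. It follows that $u(wv)$ and $w(uv)$ both consist of the lowest $r$ rows of $uv$ with $wv'$ above them.

Now suppose $\lambda_1(w)>\lambda_r(v)$. By (P5) and (P1),
\begin{align*}
G_r(uwv)&=|u|+\max_{0\leq j\leq r}\big(G_j(w)+G_{r-j}(v)\big),\\
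G_r(wuv)&=\max_{0\leq j\leq r}\big(G_j(w)+G_{r-j}(u)+G_{r-j}(v)\big).
\end{align*}
Every term of the second maximum is smaller than $G_r(uwv)$. For $j\geq1$ this holds because $G_{r-j}(u)<|u|$, and for $j=0$ because $G_r(v)<G_1(w)+G_{r-1}(v)$. Hence $uwv\neq wuv$.
\end{proof}

\subsection{The equations defining multiplication}

In this subsection $S$ is a finite alphabet containing $a$, and equations are solved in $\overline P(S)$. Values of variables are always taken to be reduced tableaux. Fix $p\geq2$, and let $\Blocks_p$ be the following system in the variables $F,B_1,\dots,B_p$:
\begin{align*}
Fa&=\varepsilon,& B_iF&=FB_i\quad(1\leq i\leq p),\\
B_p\dots B_1a&=\varepsilon,& aB_pB_i&=B_paB_i\quad(1\leq i<p).
\end{align*}
Call a solution \emph{proper} if $B_p$ does not commute with $a$.

\begin{lemma}\label{lem:blocks}
The proper solutions of $\Blocks_p$ are exactly the tuples
\[F=z_{S\setminus\{a\}},\qquad B_i=z_{S_i}\quad(1\leq i\leq p),\]
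where $S$ is partitioned into nonempty intervals $\{a\}=S_0<S_1<\dots<S_p$. For this $F$, a reduced tableau commutes with $F$ if and only if it does not contain $a$.
\end{lemma}
\begin{proof}
Take a proper solution. Then $|S|\geq2$, and $Fa=z_S^N$ in $P(S)$ for some $N\geq1$. Each $t\in S\setminus\{a\}$ occurs $N$ times in $F$. If some such $t$ were smaller than $a$, then $t^Na$ would be a weakly increasing subsequence of $Fa$, although $\lambda_1(Fa)=N$. So $a=\min S$.

Since $\lambda_1(F)\leq N$, the tableau $F$ has $N$ columns, each containing $S\setminus\{a\}$. Exactly $N-1$ of them contain $a$. As $F$ is reduced, $N=1$ and $F=z_{S\setminus\{a\}}$. By Proposition \ref{prop:centraliser}, a tableau commutes with $F$ exactly when each of its columns omits $a$ or equals $z_S$. This proves the last statement, and shows that no $B_i$ with $i\geq1$ contains $a$.

By \eqref{eq:cancel} we now have $B_p\dots B_1a=z_S$ in $P(S)$. The only word representing $z_S$ is the decreasing one, so the $B_i$ are columns on consecutive intervals. Properness gives $B_p\neq\varepsilon$. If $B_i=\varepsilon$ for some $i<p$, then the last equation says $aB_p=B_pa$, which is excluded.

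Conversely, each such tuple is a proper solution. The last family of equations holds by Lemma \ref{lem:shape}(i), and the others are clear.
\end{proof}

For the rest of this subsection, fix a proper solution and put $B_0=a$. Let $W_j$ be the word $B_p\dots B_0$ with $B_j$ omitted, which represents $z_{S\setminus S_j}$. Define $\Rect(Y_0,\dots,Y_p)$ to be the system
\[Y_p\dots Y_0=\varepsilon,\qquad Y_iW_j=W_jY_i\quad(0\leq i,j\leq p,\ i\neq j).\]

\begin{lemma}\label{lem:rect}
The solutions of $\Rect$ are exactly the tuples $(B_0^k,\dots,B_p^k)$ with $k\in\N$.
\end{lemma}
\begin{proof}
Suppose that a column $\gamma$ of $Y_i$ meets $S_j$, where $j\neq i$. Since $Y_i$ commutes with $W_j$, Proposition \ref{prop:centraliser} gives $\gamma\supseteq S\setminus S_j$. As $p\geq2$, there is an index $l\neq i,j$. Then $\gamma$ meets $S_l$, so also $\gamma\supseteq S\setminus S_l$. Hence $\gamma=z_S$, which is impossible in a reduced tableau. Therefore $Y_i\in P(S_i)$. We have $Y_p\dots Y_0=z_S^k$ for some $k$, and restricting to $S_i$ gives $Y_i=B_i^k$.

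Conversely, $B_i^k$ commutes with $W_j$ for $j\neq i$ by (P4), and $B_p^k\dots B_0^k=z_S^k$ by (P5).
\end{proof}

For $2\leq i\leq p-1$, define the system $\Mult_i(Y_0,Y_0')$ as follows. It has auxiliary variables $Y_1,\dots,Y_p$, $Y_1',\dots,Y_p'$, $X$ and $T$, and consists of $\Rect(Y_0,\dots,Y_p)$, $\Rect(Y_0',\dots,Y_p')$, and the equations
\begin{align}
XF&=FX,\qquad TX=TY_i,\label{eq:m1}\\
B_1aX&=B_1Xa,\label{eq:m2}\\
aXY_1'&=XaY_1',\label{eq:m3}\\
B_1Y_p'X&=Y_p'B_1X.\label{eq:m4}
\end{align}

\begin{lemma}\label{lem:mult}
In any solution of $\Mult_i(Y_0,Y_0')$ we have $Y_0=a^k$ and $Y_0'=a^{k'}$, where $|S_1|\,k'=|S_i|\,k$. Conversely, if $|S_1|=1$ and $k'=|S_i|\,k$, then there is a solution with $Y_0=a^k$ and $Y_0'=a^{k'}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rect}, the two $\Rect$ systems say that $Y_j=B_j^k$ and $Y_j'=B_j^{k'}$ for all $j$, for some $k,k'\in\N$. The first equation in \eqref{eq:m1} says that $X$ does not contain $a$. By \eqref{eq:cancel}, the second must then hold in $P(S)$. By Lemma \ref{lem:content}, it can be solved for $T$ exactly when $X$ has the same content as $B_i^k$. In that case $X\in P(S_i)$ and $|X|=|S_i|\,k$.

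Put $r=|S_1|$. Since $S_0<S_1<S_i<S_p$, Lemma \ref{lem:shape} translates the remaining equations:
\begin{itemize}
\item \eqref{eq:m2} holds if and only if $X$ has at most $r$ rows, by part (ii) with $(u,v,w)=(a,B_1,X)$, the case $X=\varepsilon$ being trivial;
\item \eqref{eq:m3} holds if and only if $\lambda_1(X)\leq k'$, by part (i) with $(u,v,w)=(a,B_1^{k'},X)$;
\item \eqref{eq:m4} holds if and only if $\lambda_r(X)\geq k'$, by part (i) with $(u,v,w)=(B_1,X,B_p^{k'})$.
\end{itemize}
Together they say that $X$ is a rectangle with $r$ rows of length $k'$. Hence $rk'=|S_i|\,k$. For the converse, take $X$ to be the row with the same content as $B_i^k$.
\end{proof}

\begin{eg}
Take the blocks $\{1\},\{2\},\{3,4\},\{5\}$, with $i=2$ and $k=2$. Then $Y_2=$ \ytableaushort{44,33} and $X=$ \ytableaushort{3344}. Equation \eqref{eq:m3} reads $1\,X\,2^{k'}=X\,1\,2^{k'}$ and forces $k'\geq4$. Equation \eqref{eq:m4} reads $2\,5^{k'}X=5^{k'}2\,X$ and forces $k'\leq4$.
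\end{eg}

\subsection{The existential theory}

We can now represent any recursively enumerable set by one fixed system of equations.

\begin{prop}\label{prop:re}
Let $E$ be a recursively enumerable set of positive integers. There is a finite system $\Sigma_E$, with one constant $a$ and two distinguished variables $B$ and $K$, such that the following hold for every $L$, every $a\in L$ and every $k\geq1$.
\begin{enumerate}[(i)]
\item If $\Sigma_E$ has a solution in $P(L)$ with $K=a^k$ and $Ba\neq aB$, then $k\in E$.
\item If $k\in E$, then there is an $m$ such that, whenever $b>a$ and $[a,b]$ has at least $m$ letters, $\Sigma_E$ has a solution in $P(L)$ with $K=a^k$ and $B=b$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $f=\sum f_MM$ and $g=\sum g_MM$ as in Lemma \ref{lem:dprm}, where $M$ runs over the monomials in $y_1,\dots,y_q$ of degree at most some $d\geq1$. Put $p=q+2$, and take a variable $K_M$ for each such $M$. Let $\Omega$ consist of
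\begin{enumerate}
\item the system $\Blocks_p$;
\item the equation $K_{1}=a$, where $1$ is the constant monomial;
\item the systems $\Mult_{i+1}(K_M,K_{My_i})$ for $1\leq i\leq q$ and $\deg M<d$, each with its own auxiliary variables;
\item the equation $\prod_MK_M^{f_M}=\prod_MK_M^{g_M}$, with the factors in any fixed order.
\end{enumerate}
Set $\Sigma_E=\widehat\Omega$, $B=B_p$ and $K=K_{y_1}$.

$(i)$ Proposition \ref{prop:transfer}(ii) gives a solution of $\Omega$ in some $\overline P(S)$, in which $K_{y_1}=a^k$ and the solution of $\Blocks_p$ is proper. Let $S_0,\dots,S_p$ be its blocks, and put $\eta_i=|S_{i+1}|/|S_1|$, a positive rational number. By Lemma \ref{lem:mult} and induction on the degree, $M(\eta)$ is an integer and $K_M=a^{M(\eta)}$ for every $M$. In particular each $\eta_i$ is a positive integer, and $\eta_1=k$. The last equation gives $a^{f(\eta)}\approx a^{g(\eta)}$. Since $|S|\geq2$, it follows from \eqref{eq:cancel} that $f(\eta)=g(\eta)$. So $k\in E$.

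$(ii)$ Choose positive integers with $\eta_1=k$ and $f(\eta)=g(\eta)$, and let $m=3+\sum_i\eta_i$. Take a set $S\subseteq[a,b]$ of $m$ letters containing $a$ and $b$. Cut it into consecutive blocks of sizes $1,1,\eta_1,\dots,\eta_q,1$. By Lemmas \ref{lem:blocks} and \ref{lem:mult}, $\Omega$ has a solution in $\overline P(S)$ with $B_p=b$ and $K_M=a^{M(\eta)}$. Now apply Proposition \ref{prop:transfer}(i).
\end{proof}

\begin{thrm}\label{thm:main}
For a totally ordered set $L$, the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is finite;
\item the first order theory of $P(L)$ is decidable;
\item the existential theory of $P(L)$ is decidable.
\end{enumerate}
If $L$ is infinite and $a$ is any letter, then it is undecidable whether a finite system of equations together with one inequation, having $a$ as its only constant, is solvable in $P(L)$. The $\exists^*\forall^2$ theory of $P(L)$ without constants is also undecidable.
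\end{thrm}
\begin{proof}
Theorem \ref{thm:finite} shows that (i) implies (ii), and clearly (ii) implies (iii). Let $L$ be infinite and $a\in L$. By (P3) we may assume that infinitely many letters lie above $a$. Choose $E$ recursively enumerable and undecidable. Distinct letters do not commute, so by Proposition \ref{prop:re} the conditions
\[\Sigma_E,\qquad K=a^k,\qquad Ba\neq aB\]
have a common solution in $P(L)$ if and only if $k\in E$. Hence (iii) fails.

For the last statement, treat $a$ as an existentially quantified variable and add the condition
\[a\neq\varepsilon\ \land\ \forall u\forall v\,(a=uv\to u=\varepsilon\lor v=\varepsilon),\]
which says that $a$ is a letter. An infinite order has arbitrarily long finite chains, so by Proposition \ref{prop:re} the resulting sentence is true exactly when $k\in E$.
\end{proof}

\subsection{The Diophantine problem}

With a second constant available, the inequation can be replaced by an equation.

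\begin{thrm}\label{thm:dioph}
Let $L$ be a totally ordered set.
\begin{enumerate}[(i)]
\item For letters $a<b$, solvability in $P(L)$ of systems of equations with constants $a$ and $b$ is decidable if and only if $[a,b]$ is finite.
\item If $L$ is recursive, then the Diophantine problem for $P(L)$ is decidable if and only if every interval $[a,b]$ is finite and the successor relation of $L$ is decidable.
\end{enumerate}
\end{thrm}
\begin{proof}
$(i)$ If $[a,b]$ is finite, restrict to it and use Theorem \ref{thm:finite}. If it is infinite, then by Proposition \ref{prop:re} the system consisting of $\Sigma_E$, $K=a^k$ and $B=b$ is solvable if and only if $k\in E$. We may take $E$ undecidable.

$(ii)$ Suppose the two conditions hold, and let $a$ and $b$ be the least and greatest constants in a given system. (A system without constants has the trivial solution.) By searching for successors we can list $[a,b]$. We then restrict to this interval and use Theorem \ref{thm:finite}.

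Conversely, suppose the Diophantine problem is decidable. By (i), every interval $[a,b]$ is finite. Given $a<b$, consider $\widehat{\Blocks_2}$ together with the equation $B_2=b$. By Proposition \ref{prop:transfer} and Lemma \ref{lem:blocks}, this system is solvable if and only if some finite subset of $L$ has a partition $\{a\}<S_1<\{b\}$ with $S_1$ nonempty. That happens exactly when $b$ is not the successor of $a$. So the successor relation is decidable.
\end{proof}

Two constants are the fewest possible here, since a system whose only constant is $a$ can be restricted to $P(\{a\})\cong\N$.

\begin{cor}
The Diophantine problem is undecidable for $P(\Q)$, and for the plactic monoid on $\N\cup\{\infty\}$. It is also undecidable for some recursive order isomorphic to $\N$.
\end{cor}
\begin{proof}
The first two orders have infinite intervals. For the third, order lexicographically the pairs $(i,0)$ for $i\in\N$, together with the pairs $(i,s)$ for which the $i$th Turing machine halts after exactly $s\geq1$ steps. Then $(i+1,0)$ is the successor of $(i,0)$ if and only if that machine never halts.
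\end{proof}

\section{Definable functions and bi-interpretability}\label{sec:biint}

In this section $L$ is infinite, and formulas have no constants unless we say so.

\subsection{Arithmetic in a plactic monoid}

The letters are the irreducible elements of $P(L)$, and a letter $t$ occurs in $x$ if and only if $x=utv$ for some $u,v$. So we can say that $x$ is a power of $t$. The order is also definable: for distinct letters $s$ and $t$, we have $s<t$ if and only if $ts$ commutes with $s$. We represent the number $k$ by any power $t^k$ of any letter.

\begin{lemma}\label{lem:arith}
Equality, addition and multiplication of the represented numbers are definable in $P(L)$. So are the functions $|x|_t$, $\lambda_1(x)$ and $|x|$.
\end{lemma}
\begin{proof}
For letters $s<t$, every column of $t^ks^j$ contains both $s$ and $t$ if and only if $j=k$. Thus $j=k$ exactly when $t^ks^j$ commutes with $s$ and $t$. This defines equality of numbers. Addition is the product of two powers of the same letter, and gives the order on numbers.

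Having the same content is definable by Lemma \ref{lem:content}. We have $|x|_t=k$ if and only if $x$ has the same content as $t^ky$ for some $y$ in which $t$ does not occur.

If $x\neq\varepsilon$ has least letter $t$, then $\lambda_1(xt^k)=\max(\lambda_1(x),|x|_t+k)$ by (P1). So $\lambda_1(x)-|x|_t$ is the least $k$ for which $xt^k$ commutes with $t$. This defines $\lambda_1$.

An element is a row if and only if it has no factorisation $utsv$ with letters $s<t$. The length $|x|$ is $\lambda_1(y)$, where $y$ is the row with the same content as $x$.

Finally, let $j,k\in\N$. As $L$ is infinite, there is a $y$ of length $j$ with no repeated letter. Choose $x$ with $|x|_t=k$ for the letters $t$ of $y$, and with no other letters. Then $jk=|x|$ for every such choice, which defines multiplication.
\end{proof}

To describe a whole tableau, let $\chi(x,j,t)$ be the number of entries $\leq t$ in the first $j$ columns of $x$. These numbers determine $x$.

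\begin{lemma}\label{lem:chi}
The function $\chi$ is definable in $P(L)$.
\end{lemma}
\begin{proof}
Let $|u|_{\leq t}$ be the number of letters $\leq t$ in $u$. It is definable by Lemma \ref{lem:arith}, being the length of any element that has the same multiplicities as $u$ for letters $\leq t$ and has no larger letters. It remains to show that
\[\chi(x,j,t)=\max\{|u|_{\leq t}:\ x=uv\text{ for some }v,\text{ and }\lambda_1(u)\leq j\}.\]
The value on the left is attained when $u$ consists of the first $j$ columns of $x$. For any $u$ as on the right, its columns, restricted to the letters $\leq t$, give at most $j$ disjoint strictly decreasing subsequences in a word for the restriction of $x$. By (P1) and (P2), their total length is at most $\chi(x,j,t)$.
\end{proof}

\subsection{A bi-interpretation for the monoid of all tableaux}

\begin{thrm}\label{thm:biint}
For every infinite $L$, the structure $(\N,+,\times)$ is interpretable in $P(L)$ without constants. The monoid $P(\N)$ is bi-interpretable with $(\N,+,\times)$ without constants, and $P(\Z)$ is bi-interpretable with it using the single constant $0$.
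\end{thrm}
\begin{proof}
The first statement is Lemma \ref{lem:arith}, with interpreting map $t^k\mapsto k$.

Fix a computable bijection $\nu:\N\to P(\N)$. Schensted's algorithm is effective, so $\nu$ interprets $P(\N)$ in $(\N,+,\times)$. One composite of the two interpretations sends $e$ to $|\nu(e)|$ whenever $\nu(e)$ is a power of a letter. This map is computable, hence definable in arithmetic.

The other composite sends a power $y$ of a letter to $\nu(|y|)$. In $P(\N)$ we can definably pass from a letter $t$ to the number $t$, which is the length of an element containing each letter $\leq t$ once and nothing else. The function $\theta(e,j,t)=\chi(\nu(e),j,t)$ is computable, so by Lemma \ref{lem:arith} it is definable on the numbers of $P(\N)$. Now
\[x=\nu(|y|)\iff\forall j\,\forall t:\ \chi(x,j,t)=\theta(|y|,j,t),\]
and the right hand side is first order by Lemma \ref{lem:chi}.

The proof for $P(\Z)$ is the same, except that a letter $t$ is identified by its sign and by the number of letters between $0$ and $t$.
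\end{proof}

If $L$ is recursive, then $P(L)$ is a computable structure, so its theory reduces to that of arithmetic. This gives the exact degree of undecidability.

\begin{cor}
For every infinite recursive order $L$, the first order theory of $P(L)$ is Turing equivalent to that of $(\N,+,\times)$.
\end{cor}

\subsection{Two open questions}
\begin{enumerate}
\item Is the existential theory of $P(\N)$ decidable when no constants at all are allowed? Theorem \ref{thm:main} needs either one constant or two universal quantifiers, because Proposition \ref{prop:transfer} depends on $a$ being a letter.
\item Is it decidable whether a single equation has a solution in $P(\Q)$? Our proof uses systems, and we do not know how to combine their equations into one.
\end{enumerate}

\end{document}
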